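\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\link}{link}
\newcommand{\fine}{\mathcal{C}^\dagger}
\newcommand{\trans}{\mathcal{C}^\pitchfork}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\surf}{S_{g,b}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pit}[1]{\medskip\noindent\textit{#1.}}

\title{Homotopy types of fine $k$-curve complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simplices of the fine $k$-curve complex of a surface are the finite sets of essential simple closed curves that pairwise meet in at most $k$ points. We prove that, if all intersections are required to be crossings, this complex is homotopy equivalent to the $k$-curve complex for every $k$. The case $k=0$ is a theorem of Dickmann--Himes--Nolte--Shapiro. If curves may also touch, the equivalence holds for $k\geq 2$ exactly when $k=2$ and the surface is planar. For $k=1$ it holds in genus at most one and fails for closed surfaces of large genus.
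\end{abstract}
\maketitle

\section{Introduction}

Let $S=\surf$ be the compact, connected, orientable surface of genus $g$ with $b$ boundary components, where $g\geq1$ or $b\geq4$. A \emph{curve} is an essential, nonperipheral, topologically embedded circle in the interior of $S$. For an integer $k\geq0$, the \emph{fine $k$-curve complex} $\fine_k(S)$ has a vertex for each curve and a simplex for each finite set of curves that pairwise meet in at most $k$ points. The \emph{transverse fine $k$-curve complex} $\trans_k(S)\subset\fine_k(S)$ consists of the simplices in which every intersection of two curves is a topological crossing. For $k=0$ both are the fine curve complex, whose $1$-skeleton originates in work of Bowden--Hensel--Webb \cite{BHW} on diffeomorphism groups.

The classical counterpart is the \emph{$k$-curve complex} $\cc_k(S)$. Its simplices are the finite sets of isotopy classes of curves with pairwise geometric intersection numbers at most $k$ (see \cite{Aougab,kcurve}). Passing to isotopy classes defines a simplicial map $f\colon\fine_k(S)\to\cc_k(S)$. Dickmann--Himes--Nolte--Shapiro \cite[Theorem 1.1]{DHNS} proved that $f$ is a homotopy equivalence when $k=0$. Our first result extends their theorem to every $k$.

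\begin{theorem}\label{thm:trans}
For every $k\geq0$, the map $f\colon\trans_k(\surf)\to\cc_k(\surf)$ is a homotopy equivalence.
\end{theorem}

In particular, $\cc_k(S)$ is always a homotopy retract of $\fine_k(S)$. Two curves that touch without crossing can be pulled apart, so one might expect the inclusion $\trans_k(S)\subset\fine_k(S)$ to be a homotopy equivalence as well. This is true in low complexity and false in general.

\begin{theorem}\label{thm:touch}
Let $S=\surf$ and $k\geq 0$.
\begin{enumerate}
\item If $k=0$ or $g+k\leq2$, then $f\colon\fine_k(S)\to\cc_k(S)$ is a homotopy equivalence.
\item If $k\geq2$ and $g+k\geq3$, then $H_p(\fine_k(S);\mathbb Z)$ has uncountable rank for infinitely many $p$.
\item If $k=1$, $g\geq 11000$, and $b\leq g$, then $H_p(\fine_1(S);\mathbb Z)$ has uncountable rank for some $p$.
\end{enumerate}
In cases (2) and (3), $\fine_k(S)$ is therefore not homotopy equivalent to $\cc_k(S)$, or to any other countable complex.
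\end{theorem}

Part (1) covers the three sporadic conventions that are set aside in \cite{DHNS}. The complexes $\fine_1(S_{1,0})$, $\fine_1(S_{1,1})$, and $\fine_2(S_{0,4})$ are homotopy equivalent to the Farey complex, and so are contractible.

Theorem~\ref{thm:touch} decides whether $f$ is a homotopy equivalence for all surfaces when $k\neq1$, and for all but finitely many closed surfaces when $k=1$. We do not decide the cases with $k=1$ and $g\geq2$ that fall outside part (3). The constant $11000$ has not been optimized.

\p{Earlier work on fine $k$-curve graphs} Le Roux--Wolff \cite{LRW} studied a fine graph in which adjacent curves may cross once, and Booth--Minahan--Shapiro \cite{BMS} studied the $1$-skeleton of $\fine_1(S)$. Both papers concern automorphisms. Shapiro \cite{Shapiro} considered the $1$-skeleton of $\fine_k(S)$ for all $k$ and showed that the union $\bigcup_k\fine_k(S)$ is contractible. Thus each homology class that we construct dies once $k$ is large enough.

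The plan of our proof of Theorem~\ref{thm:trans} comes from \cite{DHNS}: one contracts the preimage of each simplex by reaching general position and then removing innermost bigons. For $k\geq1$ adjacency is not preserved by small perturbations, so we reach general position by a different argument. Parts (2) and (3) of Theorem~\ref{thm:touch} come from finite simplices to which no further curve can be added. These are analogous to the saturated drawings of graphs of Kyn\v{c}l--Pach--Radoi\v{c}i\'c--T\'oth \cite{KPRT}, although here we must also exclude curves that run alongside an existing one.

\p{Outline of paper} Section~\ref{sec:push} fixes terminology and explains how to push a curve off itself. Theorem~\ref{thm:trans} is proved in Section~\ref{sec:trans}. The three parts of Theorem~\ref{thm:touch} are proved in Sections~\ref{sec:low}, \ref{sec:two}, and~\ref{sec:one}.

\section{Key definitions and a push-off proposition}\label{sec:push}

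This section proves Proposition~\ref{prop:push}, which supplies the new curves in our homotopies.

Every curve $a$ has two sides. Let $p$ be an isolated point of $a\cap c$. If the two half-arcs of $c$ at $p$ leave $a$ on different sides, then $p$ is a \emph{crossing}. Otherwise $c$ \emph{touches} $a$ at $p$, on the side containing both half-arcs.

A finite family of curves is \emph{tame} if any two members meet in a finite set. It is \emph{generic} if, in addition, all intersections are crossings and no point lies on three members. A \emph{free side} of a tame family is a side of one member that no other member touches.

The union of a tame family is a finite graph. By the Schoenflies theorem it is a subcomplex of some triangulation of $S$ (see \cite[Chapter 10]{Moise} and \cite[Appendix]{Epstein}). We may therefore use regular neighborhoods and general position with respect to any one tame family.

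\begin{proposition}\label{prop:push}
Let $\tau$ be a tame family, and fix $a\in\tau$ and a side of $a$. Let $F\subset a$ have at most one point, and suppose that members of $\tau$ touch this side only in $F$. Then for every neighborhood $U$ of $a\setminus F$ there is a curve $a'\subset U\cup F$ isotopic to $a$ such that:
\begin{enumerate}
\item $a'\cap a=F$, and
\item for each $c\in\tau\setminus\{a\}$ we have $|a'\cap c|\leq|a\cap c|$, and all points of $(a'\cap c)\setminus F$ are crossings.
\end{enumerate}
If $F=\emptyset$ and $V$ is any generic family, we can also arrange that $a'\notin V$ and that $V\cup\{a'\}$ is generic.
\end{proposition}

\begin{proof}
A small collar on the chosen side meets the other members of $\tau$ in finitely many points of $a$ and finitely many arcs issuing from $a$. These arcs are disjoint except at their initial points. Parametrize the collar by a map $\kappa\colon S^1\times[0,1]\to S$ for which the arcs are vertical segments. Here $\kappa$ sends $S^1\times\{0\}$ onto $a$, collapses finitely many intervals of this circle, and is otherwise injective. A point of $(a\cap c)\setminus F$ contributes one segment of $c$ if it is a crossing, and none otherwise.

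Let $a'$ be the image of the graph of a continuous function $S^1\to[0,1]$ that vanishes exactly on $\kappa^{-1}(F)$. Then (1) and (2) hold, and $a'\subset U\cup F$ if the function is small enough.

For the last assertion, let $G=\bigcup V$ and work in an annulus $\kappa(S^1\times[\eta,2\eta])\subset U$. Add a vertical segment if there is none. The interior of each vertical segment either has a point outside $G$, or lies in $G$ and so has a point near which it coincides with a single edge of $G$. Cross the segment at such a point by a short arc with endpoints outside $G$. In each open rectangle between consecutive segments, join the two short arcs by an arc in general position with respect to $G$. The resulting curve is the required $a'$.
\end{proof}

\section{Homotopy type of the transverse complex}\label{sec:trans}

We now prove Theorem~\ref{thm:trans}. The main step, Proposition~\ref{prop:free}, is stated so that it also applies in Section~\ref{sec:low}.

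\subsection{Simplicial complexes}
We identify a complex with its geometric realization. By Whitehead's theorem, a nonempty complex is contractible if the inclusion of each finite subcomplex is nullhomotopic. We use two standard criteria.

\begin{lemma}[{see \cite[Corollaries 2.7 and 2.2]{HV}}]\label{lem:tools}
\leavevmode
\begin{enumerate}
\item A simplicial map is a homotopy equivalence if the preimage of every closed simplex is contractible.
\item Let $Z$ be a full subcomplex of $W$. Suppose that $Z\cap\link_W(\tau)$ is contractible for every nonempty simplex $\tau$ of $W$ with no vertex in $Z$. Then $Z\hookrightarrow W$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\subsection{Subcomplexes with free sides are nullhomotopic}
Let $X$ be either $\trans_k(S)$ or $\fine_k(S)$. For a simplex $A$ of $\cc_k(S)$, let $X_A$ be the full subcomplex of $X$ on the curves whose isotopy classes lie in $A$.

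\begin{proposition}\label{prop:free}
Let $K\subset X_A$ be a finite subcomplex in which every nonempty simplex has a free side. Then $K\hookrightarrow X_A$ is nullhomotopic.
\end{proposition}

The vertices of $K$ need not form a tame family, since nonadjacent curves can meet in any way. For this reason we work with one simplex at a time.

\begin{lemma}\label{lem:generic}
For $K$ as above, the inclusion $K\hookrightarrow X_A$ is homotopic to a map into the full subcomplex spanned by a generic family.
\end{lemma}

\begin{proof}
We choose distinct vertices $v_\tau$ of $X_A$, one for each nonempty simplex $\tau$ of $K$, so that:
\begin{enumerate}
\item the curves $v_\tau$ form a generic family, and
\item $v_\tau$ meets each vertex of $\tau$, and each $v_\sigma$ with $\sigma\supsetneq\tau$, in at most $k$ points, all of them crossings.
\end{enumerate}
Proceed in order of decreasing dimension. When we reach $\tau$, the family $\tau\cup\{v_\sigma:\sigma\supsetneq\tau\}$ is tame by (1) and (2). Let $a\in\tau$ have a side that is free in $\tau$. By (2), this side is still free in the larger family, and all other members of that family meet $a$ at most $k$ times. Proposition~\ref{prop:push} now gives $v_\tau$, taking $F=\emptyset$ and $V$ the set of all curves chosen so far.

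The cylinder $K\times[0,1]$ has a standard triangulation with $K$ at one end and its barycentric subdivision at the other. Each simplex is spanned by a possibly empty simplex $\rho$ of $K$ and the barycenters of a possibly empty chain $\tau_0\subsetneq\dots\subsetneq\tau_p$ of simplices containing $\rho$. By (2), $\rho\cup\{v_{\tau_0},\dots,v_{\tau_p}\}$ is a simplex of $X_A$. Sending the barycenter of $\tau$ to $v_\tau$ therefore defines the homotopy.
\end{proof}

The next lemma is the bigon argument of \cite[Section 3.2]{DHNS}, with a count of intersections added.

\begin{lemma}\label{lem:bigon}
Let $V$ be a generic family of vertices of $X_A$. Then the full subcomplex spanned by $V$ is nullhomotopic in $X_A$.
\end{lemma}

\begin{proof}
Choose a vertex $c\notin V$ of $X_A$ with $V\cup\{c\}$ generic. We induct on $\sum_{v\in V}|v\cap c|$. If every $v\in V$ is in minimal position with $c$, then $|v\cap c|\leq k$ because $A$ is a simplex. The subcomplex then lies in the star of $c$.

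Otherwise, the bigon criterion \cite[Proposition 1.7]{FM} gives $v\in V$ and a disk $B$ bounded by arcs $\beta_v\subset v$ and $\beta_c\subset c$, with interior disjoint from $v\cup c$. Choose $B$ minimal under inclusion among all such disks for all $v$. Let $w\in V\setminus\{v\}$. No arc of $w\cap B$ has both ends on $\beta_c$, since an innermost such arc would bound a smaller bigon. Hence $|w\cap\beta_c|\leq|w\cap\beta_v|$.

A thin regular neighborhood of $v\cup B$ is an annulus. Let $v'$ be its boundary component on the side of $B$. Then $v'$ is isotopic to $v$ and disjoint from it, and
\[
|v'\cap c|=|v\cap c|-2,\qquad |v'\cap w|=|v\cap w|-|w\cap\beta_v|+|w\cap\beta_c|\leq|v\cap w|.
\]
The family $V\cup\{c,v'\}$ is generic. Any simplex on $V$ that contains $v$ thus remains a simplex when $v'$ is added. Sliding $v$ to $v'$ homotopes the subcomplex into the one spanned by $(V\setminus\{v\})\cup\{v'\}$, and the inductive hypothesis applies.
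\end{proof}

Lemmas~\ref{lem:generic} and~\ref{lem:bigon} together prove Proposition~\ref{prop:free}.

\subsection{Proof of Theorem~\ref{thm:trans}}
\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Take $X=\trans_k(S)$. Every side in every simplex is free, so each $X_A$ is contractible by Proposition~\ref{prop:free}. Now apply Lemma~\ref{lem:tools}(1).
\end{proof}

\section{Touching curves in low complexity}\label{sec:low}

In this section $X=\fine_k(S)$, and we prove Theorem~\ref{thm:touch}(1). The topology of $S$ enters only through the following lemma.

\begin{lemma}\label{lem:sides}
Let $\tau$ be a nonempty simplex of $\fine_k(\surf)$.
\begin{enumerate}
\item If $g=0$ and $k\leq2$, then $\tau$ has a free side.
\item If $g=k=1$, then some side of some $a\in\tau$ is touched by members of $\tau$ in at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $S$ in the plane. Two curves cross an even number of times, so two members of $\tau$ that touch do not cross. Choose $a\in\tau$ bounding a disk that is minimal under inclusion. A member touching $a$ from inside would bound a smaller disk, so the inner side of $a$ is free.

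(2) Cap off $S$ to a torus. If some member of $\tau$ bounds a disk there, a minimal such disk gives a free side as before. Otherwise take any $a\in\tau$, and suppose that $c,c'\in\tau$ touch the same side of $a$ at points $p\neq p'$. Both are essential in the closed annulus obtained by cutting along $a$. They meet at most once, so they do not cross. Since $c'$ contains $p'$, it lies in the closed region between that side of $a$ and $c$. This region becomes simply connected when $p$ is removed. Hence $p\in c'$, which contradicts $|a\cap c'|\leq1$.
\end{proof}

\begin{proposition}\label{prop:genusone}
If $g=k=1$, then $X_A$ is contractible for every simplex $A$ of $\cc_1(S)$.
\end{proposition}

\begin{proof}
Let $K\subset X_A$ be a finite subcomplex, and let $P$ be the finite set of points at which adjacent vertices of $K$ touch. Let $W\subset X_A$ consist of the simplices whose touching points all lie in $P$. This is a flag complex containing $K$, and links below are taken in $W$. Let $Z\subset W$ be the full subcomplex on the curves that contain at most one point of $P$, and put $Z_\tau=Z\cap\link(\tau)$.

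Every nonempty simplex of $Z$ has a free side. Indeed, suppose that two of its members touch at $p\in P$. Each member through $p$ divides a small disk about $p$ into two sectors. A sector that is minimal under inclusion determines a side that is not touched at $p$, and its curve contains no other point of $P$. By Proposition~\ref{prop:free}, it now suffices to show that $Z\hookrightarrow W$ is a homotopy equivalence. By Lemma~\ref{lem:tools}(2), it suffices to show that $Z_\tau$ is contractible for each nonempty simplex $\tau$ of $W$.

\pit{Claim} Fix $a\in\tau$, a side of $a$, and $F\subset a\cap P$ with $|F|\leq1$. Let $L$ be a full subcomplex of $Z_\tau$ containing every vertex $v$ of $Z_\tau$ with $v\cap P\subset F$. If the vertices of $\tau$ and of $L$ touch the chosen side only in $F$, then $L$ is contractible.

\smallskip
To see this, let $L_0\subset L$ be the full subcomplex on the curves disjoint from $a\setminus F$. Let $\rho$ be a possibly empty simplex of $L$ with no vertex in $L_0$, and let $J$ be a finite subcomplex of $L_0\cap\link(\rho)$. Apply Proposition~\ref{prop:push} to $\tau\cup\rho$, with $U$ disjoint from $P\setminus a$ and from the vertices of $J$. The resulting curve $a'$ meets $P$, and each vertex of $J$, only in $F$. It is thus a vertex of $L_0\cap\link(\rho)$ that cones off $J$. So each $L_0\cap\link(\rho)$ is contractible, including $L_0$ itself, and the claim follows from Lemma~\ref{lem:tools}(2).

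\smallskip
Now choose $a\in\tau$ and a side as in Lemma~\ref{lem:sides}(2), and let $F$ be the set of points where $\tau$ touches this side. Let $L\subset Z_\tau$ be the full subcomplex on the curves that touch this side only in $F$. By the claim, $L$ is contractible.

Let $\rho$ be a nonempty simplex of $Z_\tau$ with no vertex in $L$. Choose a point $q\in a\setminus F$ at which some member of $\rho$ touches the chosen side. Among the members that do so, choose $w$ whose sector at $q$ facing away from $a$ is minimal. Since $w\cap P=\{q\}$, a neighbor of $w$ in $W$ can touch this far side of $w$ only at $q$. Such a neighbor also touches the chosen side of $a$ at $q$, so it belongs to neither $\tau$ nor $L$. By minimality, it does not belong to $\rho$.

We may therefore apply the claim to the simplex $\tau\cup\rho$, the far side of $w$, and the empty set. It shows that $L\cap\link(\rho)$ is contractible. By Lemma~\ref{lem:tools}(2), $Z_\tau\simeq L$ is contractible.
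\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:touch}(1)]
If $k=0$, or if $g=0$ and $k\leq2$, then every nonempty simplex has a free side, and each $X_A$ is contractible by Proposition~\ref{prop:free}. If $g=k=1$, the same conclusion is Proposition~\ref{prop:genusone}. Lemma~\ref{lem:tools}(1) finishes the proof.
\end{proof}

\section{Maximal simplices when $k\geq2$}\label{sec:two}

A simplex is \emph{maximal} if its link is empty. The remaining parts of Theorem~\ref{thm:touch} reduce to finding maximal simplices.

\begin{lemma}\label{lem:homology}
If $\fine_k(S)$ has a maximal simplex $\{a_0,\dots,a_p\}$, then $H_p(\fine_k(S);\mathbb Z)$ has uncountable rank.
\end{lemma}

\begin{proof}
Choose disjoint small disks $D_i$ such that $D_i$ meets $a_i$ in an arc and misses the other curves. Let $a_i'\neq a_i$ be the image of $a_i$ under a homeomorphism supported in $D_i$. The join $\{a_0,a_0'\}*\dots*\{a_p,a_p'\}$ is a $p$-sphere in $\fine_k(S)$. Each of its $p$-simplices is the image of the given one under a homeomorphism of $S$, and so is maximal. The coefficient of a maximal simplex vanishes on every boundary.

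Now let $a_0'$ run through uncountably many choices. The simplex $\{a_0',a_1,\dots,a_p\}$ occurs in exactly one of the resulting spheres, so their homology classes are linearly independent.
\end{proof}

For the rest of this section, put $e=1$ if $g\geq1$ and $e=2$ if $g=0$. The hypothesis of Theorem~\ref{thm:touch}(2) says exactly that $k>e$. An arc \emph{spans} an annulus if it lies in the annulus and joins the two boundary circles.

The construction has two ingredients. Touchings force any curve $d$ in the link to drift sideways whenever it crosses a wide bundle of parallel curves. A fixed finite set of staircase-shaped curves then detects the drift, in that one of them meets $d$ more than $k$ times.

\subsection{Forcing intersections}
We use the following theorem of Haxell \cite{Haxell}. If the vertices of a finite graph of maximum degree at most $\Delta\geq1$ are partitioned into sets of size at least $2\Delta$, then one can choose pairwise nonadjacent vertices, one from each set.

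\begin{lemma}\label{lem:toll}
Let $k>e$, let $\sigma_0$ be a generic simplex of $\fine_k(S)$, and let $O\subset\sigma_0$. Suppose that each $c\in O$ meets every other member of $\sigma_0$ at most $e$ times, contains at least two crossings, and has no two consecutive crossings with the same curve.

Then we can replace each $c\in O$ by $32$ disjoint \emph{copies}, all core curves of an arbitrarily thin annulus $T_c$ about $c$, to obtain a simplex $\sigma$ with the following property. If $d$ is a vertex of $\link(\sigma)$, then every subarc of $d$ spanning $T_c$ meets a member of $\sigma$ that is not a copy of $c$.
\end{lemma}

\begin{proof}
Begin with parallel copies, so that the family is still generic. The other curves cut $T_c$ into rectangles, which we call \emph{lanes}. By hypothesis, the two arcs that cut out a lane lie on different curves. Each lane contains $32$ arcs of copies of $c$, which we call its \emph{rungs}.

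A rung on a copy $c'$ with ends on curves $w$ and $w'$ \emph{uses} the pairs $\{c',w\}$ and $\{c',w'\}$. Such a pair has at most two crossings, so it is used by at most eight rungs. Each rung therefore shares a pair with at most $16$ others. By Haxell's theorem, we can choose one rung in every lane of every $T_c$ so that no pair is used twice. In particular, the chosen rungs are disjoint.

Within a thin rectangle about each chosen rung, replace it by a zigzag with the same endpoints. The zigzag runs $2(k-e)+1$ times between $w$ and $w'$ and touches each of them $k-e$ times. A used pair now has at most $e+(k-e)$ intersections, and other pairs are unaffected. So the result is a simplex $\sigma$. The curves crossing $T_c$ still contain disjoint spanning arcs that cut it into lanes, and each lane contains one zigzag of a copy of $c$.

Suppose that a subarc of $d$ spans $T_c$ and meets no member of $\sigma$ except copies of $c$. It stays in one lane and avoids the sides of the lane, so it meets some copy $c'$ at least $2(k-e)+1$ times. If $e=2$, then $c'$ separates $S$, and the rest of $d$ meets it again. In both cases $|d\cap c'|\geq2k-e>k$, a contradiction.
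\end{proof}

\subsection{A filling system and an interpolation lemma}
All members of our simplex will follow curves from the next lemma.

\begin{lemma}\label{lem:frame}
There are pairwise transverse smooth curves in $S$, namely \emph{principal} curves $c_1,\dots,c_m$ and two \emph{diagonal} curves $u_z^{\pm}$ for each crossing $z$ of principal curves, with the following properties.
\begin{enumerate}
\item Each component of $S\setminus\bigcup c_i$ is a disk or a collar of a boundary component.
\item The curves $u_z^\pm$ pass through $z$, one through each pair of opposite quadrants. Exactly four curves contain each such $z$, and no other point lies on three curves.
\item A principal curve meets any other curve at most $e$ times, and two diagonal curves meet at most twice.
\item Each $c_i$ crosses another principal curve. If a curve meets $c_i$ twice, then both open arcs of $c_i$ between these points cross a principal curve.
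\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g=0$. Mark $b$ equally spaced points on the equator of a round sphere. A great circle through the poles that misses the marked points has at least two of them on each side. Choose $m\geq3$ such circles so that any two marked points are separated by one of them. For each pair of these circles, choose two more such circles, one through each pair of opposite quadrants.

Perturb the first $m$ circles to great circles $c_i$ in general position. For each crossing $z$, obtain $u_z^\pm$ by perturbing the two corresponding extra circles to generic round circles through $z$. Finally, remove small disks about the marked points. Properties (1)--(3) follow. For (4), any other curve meets $c_i$ in two nearly antipodal points, while the principal curves meet $c_i$ in at least two distinct antipodal pairs.

Suppose that $g\geq1$. In the closed surface take a chain of $2g$ curves, whose complement is a disk. Add $b$ parallel copies of the first curve, and remove a small disk from each of the $b$ new regions. These are the principal curves. They pairwise meet at most once, and their intersection graph is a tree.

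At a crossing $z$ of $c_i$ and $c_j$, take coordinates in which these curves are the axes. Choose nearby parallel copies of the two curves, given near $z$ by $x=\alpha$ and $y=\beta$. Resolve their crossing using the hyperbola $(x-\alpha)(y-\beta)=\alpha\beta$. The result is a simple closed curve through $z$, and the two signs of $\alpha\beta$ give $u_z^\pm$. Use distinct, generic, very close parallel copies for all diagonal curves.

Each hyperbola meets a horizontal or vertical line at most once, and meets the other hyperbola at $z$ at most twice. So two of our curves meet at most once for each ordered pair of crossing principal curves that they respectively follow. A principal curve corresponds to a vertex of the tree, and a diagonal curve follows the two ends of an edge. Since a tree has no cycles of length three or four, (3) follows. Every curve crosses some principal curve exactly once, and so is nonseparating. Property (4) is immediate.
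\end{proof}

\begin{lemma}\label{lem:interp}
Let $R\geq k\geq2$ be integers. Let $\mathcal H$ be the set of increasing functions on $\{1,\dots,R\}$ of the form
\[
h(t)=\alpha+\sum_{1\leq q<t}\exp P(q),
\]
where $\alpha\in\mathbb R$ and $P$ is a real polynomial of degree at most $k-2$.
\begin{enumerate}
\item Given $t_1<\dots<t_k$ and $y_1<\dots<y_k$, some $h\in\mathcal H$ has $h(t_l)=y_l$ for all $l$.
\item If $h,h'\in\mathcal H$ differ at every $t$, then $h-h'$ changes sign at most $k-1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to prove that the map
\[
\Phi\colon\mathbb R^{k-1}\to\mathbb R^{k-1},\qquad \Phi(P)=\Big(\log\sum_{t_l\leq q<t_{l+1}}\exp P(q)\Big)_{1\leq l<k}
\]
is surjective. If $\Phi(P)=\Phi(P')$, then $P-P'$ has a zero in each of the $k-1$ disjoint intervals $[t_l,t_{l+1}-1]$, so $P=P'$. A bound on $\Phi(P)$ bounds $|P|$ at some integer in each of these intervals, and hence bounds $P$. Thus $\Phi$ is injective and proper. Its image is open by invariance of domain and is also closed, so $\Phi$ is surjective.

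(2) If there were $k$ sign changes, then $\exp P(q)-\exp P'(q)$ would take $k$ nonzero values of alternating signs. The nonzero polynomial $P-P'$ would then have $k-1$ zeros.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:touch}(2)}
\begin{proof}[Proof of Theorem~\ref{thm:touch}(2)]
By Lemma~\ref{lem:homology}, it suffices to construct maximal simplices of arbitrarily large dimension. Take the curves of Lemma~\ref{lem:frame}, and set
\[
R=(2mk+1)(2k^2+2),\qquad\lambda=300kR,\qquad\varepsilon=\frac{1}{200k\lambda^m}.
\]
Thicken each $c_i$ to a thin annulus $N_i=[0,R]\times S^1$ with first coordinate $x_i$. Choose the product structures compatibly, so that each crossing $z\in c_i\cap c_j$ becomes a square $Q_z=[0,R]^2$ with coordinates $(x_j,x_i)$. These squares are disjoint. Call the intervals $I_t=[t-\frac34,t-\frac14]$, for $1\leq t\leq R$, \emph{stations}. Separately, subdivide $[0,R]$ into finitely many closed intervals of length less than $\varepsilon/2$, called \emph{floors}.

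\pit{The guards} Fix $z\in c_i\cap c_j$ with $i<j$, and regard $x_j$ as horizontal and $x_i$ as vertical in $Q_z$. For each sequence $t_1<\dots<t_k$ and each nondecreasing sequence of floors $J_1,\dots,J_k$, Lemma~\ref{lem:interp} gives an increasing function $h\colon\{1,\dots,R\}\to(0,R)$ with $h(t_l)$ in the interior of $J_l$. Here we identify $\mathbb R$ with $(0,R)$ by a fixed increasing homeomorphism. Extend $h$ to $[0,R]$ so that it equals $h(t)$ on $I_t$, is linear between stations, and is constant on the two end intervals. Reflecting the construction gives decreasing functions for the nonincreasing sequences of floors. By perturbing the constants $\alpha$, we may assume that no two of these functions agree on a station.

We close up each graph $x_i=h(x_j)$ to a curve, called a \emph{guard}. On leaving $Q_z$, an increasing graph crosses the rest of $N_i$ downward on the left and upward on the right. It then runs parallel to the diagonal curve through those quadrants. Along the way, any two such guards cross at most once to restore their order. Decreasing graphs follow the other diagonal curve in the same way. Perturb away any triple points.

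By Lemma~\ref{lem:interp}(2), two guards that follow the same diagonal curve meet at most $k$ times. Near $z$, each guard is monotone. There it crosses each guard of the opposite kind once, and each generic level circle of $x_i$ or $x_j$ once. All remaining intersection numbers are therefore those of Lemma~\ref{lem:frame}. Carry out this construction for every $z$, and let $G$ be the total number of guards.

\pit{The bundles} Let $n$ be large compared with $kG$, and put $n_i=\lambda^{m-i}n$. In each $N_i$, take $Rn_i$ level circles of $x_i$, spaced $1/n_i$ apart and with a generic offset. Let $O$ be the set of all these circles, and let $\sigma_0$ consist of $O$ and the guards. By Lemma~\ref{lem:frame}(3) and (4), the hypotheses of Lemma~\ref{lem:toll} hold.

Let $\sigma$ be the resulting simplex, formed so that the annuli $T_c$ of the level circles of each $x_i$ are disjoint and lie in $N_i$. The copies of these circles form the \emph{bundle} $B_i$. Let $N_i'\subset N_i$ be the closed annulus bounded by the two outermost members of $B_i$. The dimension of $\sigma$ tends to infinity with $n$. We suppose that $d$ is a vertex of $\link(\sigma)$ and derive a contradiction.

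\pit{The curve $d$ spans an annulus} Suppose that no subarc of $d$ spans any $N_i$. For each $i$ in turn, slide the components of $d\cap N_i$ that meet $c_i$ in the $x_i$-direction onto one boundary circle of $N_i$, keeping their endpoints fixed. This does not change the other coordinates $x_j$. The result is a homotopic loop that misses all principal curves. By Lemma~\ref{lem:frame}(1), $d$ is then inessential or peripheral. Hence a subarc of $d$ spans some $N_j$.

The curve $d$ meets $\bigcup_i\partial N_i'$ in at most $2mk$ points. By the choice of $R$, there is a subarc $\delta\subset d\cap N_j$ that misses these points and for which $x_j(\delta)$ contains $2k^2$ stations. For these stations choose disjoint subarcs $\delta_t\subset\delta$ spanning $x_j^{-1}(I_t)$, occurring along $\delta$ in order of increasing $t$.

\pit{The arc $\delta$ drifts} Each $\delta_t$ passes across at least $n_j/3$ disjoint annuli $T_c$ of the bundle $B_j$. By Lemma~\ref{lem:toll}, it has at least $n_j/3$ points on members of $\sigma\setminus B_j$. At most $kG$ of these lie on guards, so at least $n_j/4$ lie on other bundles.

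If $\delta$ meets $B_i$ with $i\neq j$, then $\delta\subset N_i'$, because $\delta$ misses $\partial N_i'$. Thus $\delta$ lies in a single square $Q_z\subset N_i\cap N_j$, and all of these $n_j/4$ points lie on $B_i$. The copies of any one circle contain at most $32k$ points of $d$. So $\delta_t$ meets at least $n_j/(128k)$ of the annuli $T_c$ of $B_i$, and the interval $x_i(\delta_t)$ has length at least
\[
\frac1{n_i}\Big(\frac{n_j}{128k}-2\Big)\geq\frac{n_j}{200k\,n_i}.
\]
If $i>j$, this is at least $\lambda/(200k)>R$, which is impossible. Hence $i<j$, and the length is at least $\varepsilon$. Each $\delta_t$ therefore has a subarc that crosses a whole floor, either upward or downward.

\pit{A guard detects the drift} At least $k^2$ of these subarcs go in the same direction. By the Erd\H{o}s--Szekeres theorem \cite{ES}, a real sequence of length greater than $(k-1)^2$ has a weakly monotone subsequence of length $k$. So $k$ of the subarcs cross a weakly monotone sequence of floors. Some guard in $Q_z$ passes through the interiors of these floors over the corresponding stations. The $2k$ endpoints of the $k$ subarcs, taken in order along $\delta$, lie alternately on the two sides of its graph. Since $\delta\subset Q_z$, the curve $d$ meets this guard at least $2k-1>k$ times. This contradiction shows that $\sigma$ is maximal.
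\end{proof}

\section{Maximal simplices when $k=1$}\label{sec:one}

When $k=1$, two curves that cross cannot also touch, so the zigzags of Lemma~\ref{lem:toll} are unavailable. To prove Theorem~\ref{thm:touch}(3), we build obstacles out of handles instead.

\subsection{Rainbow cycles and handles}
Let $\sigma$ be a finite set of simple closed curves in a closed oriented surface, any two of which meet at most once. Cutting along all of them gives a union of compact connected surfaces, called \emph{faces}. A \emph{jump} is an ordered pair of distinct points of the cut surface with the same image $x$. Its \emph{colors} are the members of $\sigma$ that contain $x$. A \emph{rainbow cycle} is a nonempty cyclic sequence of jumps such that each starts in the face where the previous one ends, and no two terms share a color.

Suppose that a curve $d$ meets each member of $\sigma$ at most once. Cut $d$ at these points and lift the resulting arcs to the faces. Either the lifts fit together to a loop in one face, or their discontinuities form a rainbow cycle. So we seek a family whose faces are disks and which has no rainbow cycle.

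To \emph{attach a handle}, choose two disjoint closed disks $D^\pm$ in one face, each meeting the boundary of the face in finitely many \emph{contact points}. Each contact point must lie on exactly one member of $\sigma$, and different contact points must lie on different members. Remove the interiors of the disks, and glue their boundaries orientably without identifying two contact points. Add the resulting circle $s$ to $\sigma$. The genus grows by one, and $s$ is nonseparating and meets each old curve at most once.

Call a jump \emph{new} if its two points coincide in the surface cut along the old curves only. Every new jump has color $s$. Every other jump descends to a jump between the corresponding old faces, with the same colors apart from $s$. We call the handle \emph{good} if no new jump joins a face to itself.

\begin{lemma}\label{lem:descend}
After a good handle is attached, every rainbow cycle descends to a rainbow cycle of the old family.
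\end{lemma}

\begin{proof}
The cycle contains at most one new jump. Since the handle is good, it also contains a jump that is not new. Delete the new jump, if there is one, and let the others descend.
\end{proof}

We use two kinds of handles.

\pit{Corner handles} Suppose that a face has four consecutive sides on distinct curves $w_1,w_2,w_3,w_4$. Inscribe small disks $D^+$ and $D^-$ in the corners $w_1w_2$ and $w_3w_4$. Each cuts off a triangular face. Glue so that the two closed arcs facing the remainder of the old face are disjoint in $s$. Each of the three resulting faces then occurs at most once among the new jumps' endpoints over any point of $s$, so the handle is good.

The remainder has consecutive sides $w_1,s,w_2,w_3,s,w_4$, of which the first four lie on distinct curves. We can therefore repeat the operation indefinitely. Each repetition adds one curve to this boundary circle and removes none.

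\pit{Walls} Take a rectangle in a face, with its two ends on the boundary of the face. Choose points $p_1,p_2,p_3,p_4$ in order on one end and $q_1,q_2$ on the other, lying on six distinct curves. Let $D^+$ be a long disk in the rectangle with contact points $p_1,p_4,q_1,q_2$. It cuts off a disk $E$ between $p_1$ and $p_4$, and a disk $C$ between $q_1$ and $q_2$. Let $D^-\subset E$ have contact points $p_2,p_3$. It divides $E$ into a disk $E'$ away from $D^+$ and a disk $E''$ next to $D^+$. Glue so that the closed arc of $\partial D^-$ facing $E''$ goes into the interior of one long side of $D^+$.

All of $\partial D^+$ outside that long side is then glued to the arc facing $E'$. Consequently every new jump joins two different faces, at least one of which is $C$, $E'$, or $E''$. In particular, the handle is good. Moreover, a new jump from $C$ either leads to $E'$ or takes place at $q_1$ or $q_2$.

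\subsection{Proof of Theorem~\ref{thm:touch}(3)}
\begin{proof}[Proof of Theorem~\ref{thm:touch}(3)]
Divide a torus into a $21\times21$ grid using $42$ curves, the \emph{grid lines}. Group the squares into $49$ blocks of size $3\times3$, indexed by $\mathbb Z/49$. Call the central square $Y_i$ of block $i$ a \emph{sink}, and call the other squares \emph{ring squares}. Join $Y_i$ by a tube to each of the eight ring squares of block $i-1$, without adding any curves. The surface now has genus $393$. It has $49$ faces $H_i$, each a sphere with nine holes. Every other square that shares a vertex with $Y_i$ belongs to $H_{i+1}$.

\pit{Adding the handles} In each $H_i$, attach $176$ corner handles along the boundary circle coming from $Y_i$. Attach $g-10977$ further corner handles in $H_0$ in the same way. Let $M_i$ be the remaining face with nine boundary circles. On its sink circle, choose $176$ generic points on distinct corner-handle curves. Divide them into eight consecutive groups of $22$, one for each ring square of $H_i$.

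For each group attach five walls, with all $40$ rectangles in $M_i$ disjoint. The first wall joins the first four points of the group to the last two, and separates the corresponding ring square from the other seven. The other four walls use the middle $16$ points, four at a time, and run to the four corners of this ring square. For these walls, $q_1$ and $q_2$ lie close to the corner, one on each grid line. We call their faces $C$ \emph{corner faces}. All contact points are chosen distinct in the surface.

The pieces of $M_i$ other than the faces $C$, $E'$, and $E''$ of the walls are called \emph{chambers}. Each chamber is a disk. It meets the boundaries of the ring squares in at most one arc, which lies in the interior of one side of one square.

Let $\sigma$ be the resulting family. Its curves are nonseparating and pairwise meet at most once, and all its faces are disks. The genus is
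\[
393+49(176+40)+(g-10977)=g.
\]
Each corner handle and each wall cuts off at least two faces, so there are at least $2(g-393)\geq b$ faces.

\pit{Passages} Suppose that $\sigma$ has a rainbow cycle. By undoing the handles in reverse order, we see that each jump descends to a jump of the original grid, to a new jump of a corner handle, or to a new jump of a wall. Call these \emph{grid}, \emph{corner}, and \emph{wall} jumps. By Lemma~\ref{lem:descend}, the cycle contains a grid jump.

The two ends of a grid jump belong to distinct squares that share a vertex. No face has ends of grid jumps in two such squares. So the cycle has at least two terms, and it enters and leaves each face by jumps with no common color. The grid jumps divide the cycle into \emph{passages}. Each passage stays among the pieces of one $H_i$, and each of its two ends lies in a sink or a ring square.

We claim that a passage with both ends in ring squares consists of a single corner face. Before the walls were attached, both of its ends lay in $M_i$. If it contained corner jumps, these would descend to a rainbow cycle with no grid jump, contrary to Lemma~\ref{lem:descend}. So each of its faces is entered and left by wall jumps or by grid jumps at ring squares.

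At a face $E'$ or $E''$, and at a face $C$ that is not a corner face, all such jumps have the color of the corresponding wall. These faces therefore do not occur in the passage. At a chamber, the remaining possibilities are grid jumps at a ring square and wall jumps to corner faces. All of these take place on a single grid line, so chambers do not occur either. Finally, no wall jump joins two corner faces. This proves the claim.

Two passages of this kind cannot be consecutive. If they were, the adjoining grid jumps would all lie near one grid vertex, where only two grid lines are available. The cycle would then consist of two jumps, one across each line. But two such jumps lead to the diagonally opposite square, so the cycle would not close up.

\pit{Counting sink ends} It follows that the cycle alternates between passages with at least one end in a sink and \emph{transits}. A transit is either one grid jump or two grid jumps separated by a corner face. In both cases it joins distinct squares that share a vertex, so at most one of its ends is in a sink.

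There are equally many transits and passages in this alternation, and they have the same total number of sink ends. Hence each has exactly one sink end. After reversing the cycle if necessary, every transit leads from some $Y_i$ to a ring square of $H_{i+1}$, and the next passage leads to $Y_{i+1}$. The number of transits is thus a positive multiple of $49$. Different transits use different grid lines, and there are only $42$ of these. We conclude that $\sigma$ has no rainbow cycle.

\pit{Conclusion} Remove a small open disk from each of $b$ different faces to obtain $\surf$. A vertex of $\link(\sigma)$ would lift to a loop in a single face, which is a disk or a collar of a boundary component. It would then be inessential or peripheral. So $\sigma$ is a maximal simplex of $\fine_1(\surf)$, and Lemma~\ref{lem:homology} completes the proof.
\end{proof}

\end{document}
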